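\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\m}{\mathfrak m}
\newcommand{\rr}{\mathfrak r}
\newcommand{\emb}{\operatorname{emb}}
\newcommand{\bp}{\noindent{\sc Proof: }}
\newcommand{\ep}{\hfill $\Box$\par\medskip}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title{The Embedding Dimension of Hyperbolic Analytic Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Agler and McCarthy proved that every cofinite algebra on a good Riemann surface is the algebra of a hyperbolic analytic curve in some $\C^n$. We show that if the surface has embedding dimension $d\ge 2$ and the algebra has local embedding dimension $e$, then one can take $n=\max(e,d+1)$, and that this is optimal. Indeed, there are surfaces on which no proper cofinite algebra can be realized in fewer dimensions. On a finite Riemann surface, $\max(e,3)$ inner functions suffice.
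\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

A {\em holomap} is a holomorphic map $h$ from a Riemann surface $S$ to $\C^n$ that is injective and non-singular off a finite set, and is proper as a map into some bounded open set. Its image $V$ is called a {\em hyperbolic analytic curve}. If $V$ is the intersection of an algebraic curve with a bounded open set, it is a {\em hyperbolic algebraic curve}. Let $O(V)$ be the functions on $V$ that locally extend to holomorphic functions on $\C^n$. The algebra
$$
A_h \ = \ \{F\circ h \ : \ F\in O(V)\}
$$
is {\em cofinite}, that is, a closed unital subalgebra of finite codimension in $O(S)$. One says that $h$ {\em holizes} it.

These notions are due to J.~Agler and J.E.~McCarthy \cite{AM}. They call $S$ {\em good} if it has a non-singular holomap whose components generate a dense subalgebra of $O(S)$. Their holization theorem \cite[Thm.~2.9]{AM} says that on a good surface every cofinite algebra is holized in some $\C^n$. The $n$ in their proof grows with the number and the order of the singularities. We want to know how large $n$ really has to be.

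\begin{example}{\rm
Let $A$ consist of the functions in $O(\D)$ that take a common value at $e\ge2$ given points, and let $B$ be the Blaschke product with these zeroes. Then $(B,zB,\dots,z^{e-1}B)$ holizes $A$ (compare \cite{DU}). No smaller number of functions will do, because the $e$ branches at the multiple point must have independent tangents. This obstruction is local.}
\end{example}

\begin{example}\label{ex2}{\rm
Let $S$ be a smooth closed curve in a bounded convex domain in $\C^d$, $d\ge2$, and let $A=\{g\in O(S): g(p)=g(q)\}$ for two points $p\ne q$. The surface fits in $\C^d$, and the singularity, a node, fits in $\C^2$. Can $A$ be holized in $\C^d$? We shall see that for a suitable $S$ it cannot, however $p$ and $q$ are chosen.}
\end{example}

\begin{definition}
The global embedding dimension $\emb(A)$ is the least $n$ such that $A$ can be holized in $\C^n$. We write $\emb(S)$ for $\emb(O(S))$. The local embedding dimension $e(A)$ is the least $n$ such that every point in the maximal ideal space of $A$ has a neighborhood that embeds in $\C^n$.
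\end{definition}

Our first result puts a bound in the holization theorem.

\medskip\noindent
{\bf Theorem \ref{upper}} {\em
(i) If $d=\emb(S)$ is finite, then every cofinite subalgebra $A$ of $O(S)$ satisfies
$$ e(A)\ \le\ \emb(A)\ \le\ \max(e(A),\,d+1,\,3). $$

(ii) Let $V$ be any hyperbolic algebraic curve, and $A$ a cofinite subalgebra of $O(V)$. Then $A$ is holized by a polynomial map of $V$ onto a hyperbolic algebraic curve in $\C^n$, where $n=\max(e(A),3)$.}
\medskip

The hypothesis in (i) is necessary, as $O(S)$ is itself cofinite. It is weaker than goodness, as the punctured disk shows. Part (ii) dispenses with the assumption in \cite{AM} that $O(V)$ be generated by finitely many rational functions continuous on $\overline V$.

Our principal result is that the bound is attained.

\medskip\noindent
{\bf Theorem \ref{sharp}} {\em
For every $d\ge2$ there is a good connected Riemann surface $S$ with $\emb(S)=d$ such that every cofinite algebra $A\ne O(S)$ satisfies
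$$ \emb(A)\ =\ \max(e(A),\,d+1). $$}

Agler and McCarthy asked when $\emb(A)=\max(e(A),\emb(S))$ \cite[Question~11.1]{AM}. The two theorems determine which values of $(\emb(S),e(A))$ guarantee this equality, with the single exception of $(1,2)$, which we do not settle. See Section~\ref{conc}.

The extra dimension comes from the requirement that holomaps be both bounded and proper. If unbounded maps are allowed, the embedding theory of Stein spaces, developed by R.~Narasimhan \cite{Nar} and J.~Sch\"urmann \cite{Sch} among others, gives the dimension $\max(e(A),3)$. On a finite Riemann surface (the interior of a connected compact bordered surface) that dimension can be reached with inner functions.

\medskip\noindent
{\bf Theorem \ref{inner}} {\em
Let $A$ be a cofinite algebra on a finite Riemann surface $S$, and let $n=\max(e(A),3)$. Then $A$ is holized by an $n$-tuple $h$ of inner functions that is holomorphic across $\partial S$ and one-to-one on $\partial S$. The image $h(S)$ is the intersection of $\D^n$ with an algebraic curve, and the polynomials in $h$ are dense in $A$.}
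\medskip

For $A=O(S)$, the embedding by three inner functions is due to E.L.~Stout \cite{St}.

In Section~\ref{loc} we give a criterion for a map to holize an algebra. In Sections~\ref{poly} and \ref{secinner} we satisfy it by general position arguments of a classical kind. In Section~\ref{few} we construct, in any bounded convex domain, a curve from which every bounded holomorphic function extends to the domain with the same norm. Curves with a related extension property were found by F.~L\'arusson \cite{Lar} in domains that cover compact manifolds. Such domains have many automorphisms, and we need a domain with no symmetry at all. In Section~\ref{rigid} we exhibit one, using the method of R.~Remmert and K.~Stein \cite{RS}, and prove Theorem~\ref{sharp}. For standard facts about analytic sets and Stein manifolds we refer to \cite{Ch,GR}.

\section{Local algebras}\label{loc}

In this section and the next, $S$ has no compact components but need not be connected. For a finite set $P\subset S$, let $O_P$ be the ring of germs of holomorphic functions along $P$, and let $\rr_P$ be the ideal of germs that vanish on $P$. We use T.~Gamelin's description of cofinite algebras \cite{Gam}; the following is \cite[Thm.~2.3]{AM} expressed in terms of germs.

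\begin{theorem}\label{gam} {\rm [Gamelin]}
Let $A$ be a cofinite subalgebra of $O(S)$. There are a partition of $S$ into finite sets $P$, an integer $k\ge1$, and algebras $A_P$ with
$$ \C+\rr_P^k\ \subseteq\ A_P\ \subseteq\ \C+\rr_P, $$
such that $A$ consists of the functions whose germ along each $P$ lies in $A_P$. With finitely many exceptions, $P$ is a single point and $A_P=O_P$.
\end{theorem}

We call the sets $P$ the {\em fibers} of $A$. Let $E$ be a non-empty finite union of fibers that includes the exceptional ones. The maximal ideal of $A_P$ is $\m_P=A_P\cap\rr_P$. Note that $\rr_P^{2k}\subseteq\m_P^2$.

\begin{lemma}\label{nak}
Let $h=(h_1,\dots,h_n)$ have entries in $\m_P$, and let $O_n$ be the ring of germs at $0\in\C^n$. Then $A_P=\{F\circ h: F\in O_n\}$ if and only if $h_1,\dots,h_n$ span $\m_P/\m_P^2$.
\end{lemma}
\bp
Every $F\circ h$ is congruent modulo $\rr_P^{2k}$ to a polynomial in $h$. So it lies in $A_P$, and if $F(0)=0$ it is congruent modulo $\m_P^2$ to a linear combination of the $h_i$. This proves necessity.

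Conversely, suppose that the $h_i$ span. Then the monomials of degree $l$ in $h$ span $\m_P^l/\m_P^{l+1}$, so $A_P=\C[h]+\m_P^l$ for every $l$. As $\rr_P^k\subseteq A_P$, it follows that $h$ does not vanish identically near any point of $P$. Hence $\sum h_iO_P\supseteq \rr_P^s$ for some $s$, and $O_P$ is a finitely generated $O_n$-module. So is its submodule $A_P$. Moreover
$$ \sum h_iA_P\ \supseteq\ \rr_P^{s+k}\ \supseteq\ \m_P^{s+k}, $$
so $A_P=\C+\sum h_iA_P$. By Nakayama's lemma, $1$ generates $A_P$ over $O_n$.
\ep

Thus $e(A)=\max_P\dim \m_P/\m_P^2$.

For a bounded holomorphic map $h$ on $S$, let $b(h)$ be its cluster set, that is, the set of limits of $h$ along sequences that leave every compact subset of $S$. The set $b(h)$ is compact, and $h$ is proper into some bounded open set if and only if $b(h)\cap h(S)=\emptyset$.

\begin{lemma}\label{crit}
A bounded holomorphic map $h:S\to\C^n$ is a holomap that holizes $A$ if and only if

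(a) the components of $h$ lie in $A$;

(b) $h$ takes different values on different fibers;

(c) for each fiber $P$, the components of $h-h(P)$ span $\m_P/\m_P^2$;

(d) $b(h)\cap h(S)=\emptyset$.
\end{lemma}
\bp
Off $E$, condition (c) says that $dh\neq0$. So (a)--(d) imply that $h$ is a holomap. By (b) and (d), every neighborhood of a fiber $P$ contains the preimage of a neighborhood of $h(P)$. Therefore a function $g\in O(S)$ is in $A_h$ exactly when, for each $P$, its germ along $P$ has the form $F\circ h$ with $F$ holomorphic near $h(P)$. By Lemma~\ref{nak}, this means $g\in A$.

Conversely, if $h$ holizes $A$, then (a), (b) and (d) are clear. Each element of $\m_P$ agrees modulo $\rr_P^{2k}$ with a function in $A=A_h$, and this gives (c).
\ep

In particular, $\emb(A)\ge e(A)$. If $n\ge e(A)$, we can prescribe finitely many derivatives on $E$ to get an $n$-tuple $g$ of functions in $A$ that satisfies (b) and (c) for the fibers in $E$. Let us call such a $g$ {\em correct on $E$}. Any $n$-tuple that differs from $g$ by functions vanishing to order $2k$ on $E$ is also correct on $E$.

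\section{Holization by polynomials}\label{poly}

We write $\mathcal H^s$ for $s$-dimensional Hausdorff measure.

\begin{prop}\label{gp}
Let $f:S\to\C^N$ be a holomap, let $A\subseteq A_f$ be cofinite, and let $n\ge\max(e(A),3)$. Let $X$ be a $\sigma$-compact set with $b(f)\subseteq X\subseteq\C^N\setminus f(S)$. Suppose either that $\mathcal H^{2n-2}(X)=0$, or that $n>N$ and $X$ is meager. Then there is a polynomial map $H:\C^N\to\C^n$ such that $H\circ f$ holizes $A$ and
$$H(X)\cap H(f(S))=\emptyset .$$
Moreover, $H$ can be chosen to be proper on a given algebraic curve in $\C^N$.
\end{prop}
\bp
Since $A\subseteq A_f$, points identified by $f$ lie in the same fiber of $A$, and $df\ne0$ off $E$. Put $Z=f(E)$. Choose $g$ that is correct on $E$. Near $E$ we have $g=F\circ f$, with $F$ holomorphic near $Z$. Let $H_0$ be a polynomial map such that $H_0-F$ vanishes to order $2k$ on $Z$.

Let $I$ be the ideal of polynomials that vanish to order $2k$ on $Z$. Fix a finite set of generators of $I$ that includes, for each coordinate, a non-constant polynomial in that coordinate alone. Let $L$ be the span of the products of these generators with the affine functions. Let $\mathcal P=H_0+L^n$, an affine space of dimension $\mu$, say. For every $H\in\mathcal P$, the map $h=H\circ f$ is bounded and correct on $E$. We show that each remaining requirement fails only on a meager subset of $\mathcal P$. Recall that a $\sigma$-compact null set is meager.

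If $x\notin Z$, some generator is non-zero at $x$. So for $y\ne x$, and for a non-zero tangent vector $v$ at $x$, the affine maps
$$ H\mapsto H(x)-H(y),\qquad H\mapsto dH_x(v) $$
take $\mathcal P$ onto $\C^n$. Consequently the triples $(H,p,q)$ with $q\notin E$, $p\ne q$ and $h(p)=h(q)$ form a complex manifold of dimension $\mu+2-n<\mu$. The pairs $(H,q)$ with $q\notin E$ and $dh(q)=0$ form one of dimension $\mu+1-n$. Their projections to $\mathcal P$ are meager. Outside these projections, (a), (b) and (c) of Lemma~\ref{crit} hold.

Next consider
$$
\Sigma=\{(H,x,p)\in\mathcal P\times(\C^N\setminus Z)\times S\ :\ x\ne f(p),\ H(x)=H(f(p))\}.
$$
This is a holomorphic bundle of affine spaces of dimension $\mu-n$ over an open subset of $\C^N\times S$. Let $\Sigma_X$ be the part where $x\in X$, and let $\pi:\Sigma\to\mathcal P$ be the projection. The set $\pi(\Sigma_X)$ is $\sigma$-compact, and consists of those $H$ for which $H(X)$ meets $H(f(S))$.

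Locally $\Sigma_X$ is the product of a piece of $X$ with an open subset of $\C^{1+\mu-n}$. If $\mathcal H^{2n-2}(X)=0$, then $\mathcal H^{2\mu}(\Sigma_X)=0$, so $\pi(\Sigma_X)$ is null. In the other case $\dim\Sigma=N+1+\mu-n\le\mu$, and $\Sigma_X$ is meager in $\Sigma$. The critical values of $\pi$ form a $\sigma$-compact null set by Sard's theorem, and off its critical set $\pi$ is a local homeomorphism. So again $\pi(\Sigma_X)$ is meager. As $b(h)=H(b(f))\subseteq H(X)$, condition (d) holds for $H\notin\pi(\Sigma_X)$.

Finally, an algebraic curve has finitely many ends, and on each some element of $L$ is unbounded. So the maps $H$ that are bounded on some end lie in finitely many proper affine subspaces of $\mathcal P$. Every other $H$ has a pole at each end, and so is proper on the curve.
\ep

\begin{theorem}\label{upper}
(i) If $d=\emb(S)$ is finite, then every cofinite subalgebra $A$ of $O(S)$ satisfies
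$$ e(A)\ \le\ \emb(A)\ \le\ \max(e(A),\,d+1,\,3). $$

(ii) Let $V$ be any hyperbolic algebraic curve, and $A$ a cofinite subalgebra of $O(V)$. Then $A$ is holized by a polynomial map of $V$ onto a hyperbolic algebraic curve in $\C^n$, where $n=\max(e(A),3)$.
\end{theorem}
\bp
(i) Let $f:S\to\C^d$ holize $O(S)$. The compact set $b(f)$ lies in the closure of $f(S)$ and is disjoint from $f(S)$, so it has no interior. Apply Proposition~\ref{gp} with $X=b(f)$.

(ii) Write $V=\mathcal C\cap U$, with $\mathcal C$ an algebraic curve and $U$ bounded and open. The desingularization $f:S\to V$ is a holomap, and $A_f$ is cofinite by \cite[Thm.~2.9(i)]{AM}. So composition with $f$ identifies $A$ with a cofinite subalgebra of $O(S)$ contained in $A_f$. The closed set $X=\mathcal C\setminus V$ contains $b(f)$, and $\mathcal H^{2n-2}(X)=0$ because $n\ge3$. Take $H$ from Proposition~\ref{gp}, proper on $\mathcal C$. Then $H(\mathcal C)$ is an algebraic curve, $H(X)$ is closed, and $H(V)=H(\mathcal C)\setminus H(X)$ is a bounded relatively open subset of $H(\mathcal C)$.
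\ep

\section{Inner functions}\label{secinner}

The next proof uses a familiar formula for approximating bounded functions by inner ones; see \cite[Chap.~5]{Ru}.

\begin{theorem}\label{inner}
Let $A$ be a cofinite algebra on a finite Riemann surface $S$, and let $n=\max(e(A),3)$. Then $A$ is holized by an $n$-tuple $h$ of inner functions that is holomorphic across $\partial S$ and one-to-one on $\partial S$. The image $h(S)$ is the intersection of $\D^n$ with an algebraic curve, and the polynomials in $h$ are dense in $A$.
\end{theorem}
\bp
Let $\widehat S$ be the double of $S$, with reflection $\sigma$. For $u$ meromorphic on $\widehat S$, put $u^*=\overline{u\circ\sigma}$. Fix $o\in E$. By the Riemann--Roch theorem, there is an $n$-tuple $g$, correct on $E$, of meromorphic functions with poles only at $\sigma(o)$. After multiplying by a small constant, we have $|g_i|<1$ on $\overline S$.

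Let $L$ be the space of meromorphic functions that vanish to order $2k$ on $E$, have a pole of order at most $l$ at $\sigma(o)$, and have no other poles. Take $l$ larger than the orders of the poles of $g$, and so large that $L$ interpolates arbitrary data on every effective divisor of degree at most $4$ disjoint from $E\cup\{\sigma(o)\}$.

By a theorem of Ahlfors \cite{Ah}, there is a non-constant inner function on $S$ that is meromorphic on $\widehat S$. Composing it with a finite Blaschke product, we get such a function $B$ that vanishes to order at least $l+2k$ on $E$. For $u\in g_i+L$ with $|u|<1$ on $\overline S$, define
$$ \Phi(u)\ =\ \frac{u+B}{1+Bu^*}. $$
The function $Bu^*$ is holomorphic on $\overline S$ and vanishes to order $2k$ on $E$. Its modulus is less than $1$ on $\partial S$, hence on $S$. On $\partial S$ we have $|1+Bu^*|=|\overline B+\overline u|$. So $\Phi(u)$ is inner, and $\Phi(u)-u$ vanishes to order $2k$ on $E$. Therefore $h=(\Phi(u_1),\dots,\Phi(u_n))$ is correct on $E$, and maps $S$ properly into $\D^n$.

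The real derivative of $\Phi$ at $u$ in the direction $v\in L$ is
$$ \dot\Phi\ =\ \frac{v-\Phi(u)Bv^*}{1+Bu^*}. $$
For distinct $p,q\in S\setminus E$, we can choose $v$ to vanish at $\sigma(p)$ and $\sigma(q)$ and to take any values at $p$ and $q$. So $(\dot\Phi(p),\dot\Phi(q))$ is arbitrary. Taking $v$ with a double zero at $\sigma(p)$ shows likewise that $d\dot\Phi(p)$ is arbitrary. On $\partial S$ we have $\dot\Phi/\Phi=2i\,{\rm Im}\,[v/(u+B)]$, which takes arbitrary imaginary values at two distinct points.

Hence each of the equations $h(p)=h(q)$, $h(p)\in g(E)$ and $dh(p)=0$, with $p\ne q$ in $S\setminus E$, imposes $2n\ge6$ independent real conditions on $(u_1,\dots,u_n)$, while the points depend on at most $4$ real parameters. The equation $h(p)=h(q)$ with $p\ne q$ on $\partial S$ imposes $n\ge3$ conditions, against $2$ parameters. So for almost every $(u_1,\dots,u_n)$ none of these equations has a solution. By Lemma~\ref{crit}, $h$ then holizes $A$.

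The finite part of $h(\widehat S)$ is an algebraic curve, and $h^{-1}(\D^n)=S$ by reflection. By Cartan's extension theorem, every function in $O(h(S))$ extends to $\D^n$, where it is a limit of polynomials.
\ep

\section{Curves with few bounded functions}\label{few}

Throughout this section $\Omega$ is a bounded convex domain in $\C^d$, $d\ge2$, and $M$ is a connected closed complex submanifold of $\Omega$ of dimension at least $2$. Let $\mathbb B$ be the closed unit ball of $H^\infty(M)$. We need Hartogs' theorem for Stein manifolds \cite{Se}: a function holomorphic off a compact subset of $M$ agrees, off a larger compact set, with a function in $O(M)$.

\begin{lemma}\label{net}
Let $K\subset\Omega$ be compact and convex, and let $\Lambda$ be a dense set of linear functionals on $\C^d$. Let $Y_0,Y_1,\dots$ be smooth closed hypersurfaces in $M$, possibly empty. Suppose that, for each $\lambda\in\Lambda$, the list contains $M\cap\{\lambda=c\}$ for a dense set of $c$ in $\C\setminus\lambda(K)$. If $f$ is a function on $\bigcup Y_i$ that is bounded by $1$ and holomorphic on each $Y_i$, then $f$ is the restriction of a function in $\mathbb B$.
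\end{lemma}
\bp
Let $x\in M\setminus K$. The functionals with $\lambda(x)\notin\lambda(K)$ form a non-empty open set. So we can choose two of them, $z_1,z_2\in\Lambda$, that are part of a coordinate system $(z_1,z_2,z')$ on $M$ near $x$. On a small coordinate polydisk $Q=\Delta_1\times\Delta_2\times\Delta'$, the function $f$ is defined and holomorphic on the slices $\{z_a=c\}$, for $a=1,2$ and $c$ in a dense subset $C_a$ of $\Delta_a$.

Let $c$ tend to $z_1\in\Delta_1$ through $C_1$. The functions $f(c,\cdot,\cdot)$ form a normal family, and converge at each point of $C_2\times\Delta'$. So they converge to a holomorphic function $F(z_1,\cdot,\cdot)$. The function $F$ equals $f$ on both families of slices. For fixed $(z_2,z')$, the function $F(\cdot,z_2,z')$ is a bounded pointwise limit of functions $f(\cdot,c,z')$ with $c\in C_2$. Thus $F$ is separately holomorphic, hence holomorphic, on $Q$.

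On each component of any $Y_i\cap Q$, one of $z_1,z_2$ is non-constant, hence open. The slices therefore meet the component in a dense set, and $F=f$ on it. As $\bigcup Y_i$ is dense in $M\setminus K$, the local functions $F$ fit together to give a holomorphic function on $M\setminus K$, bounded by $1$. By Hartogs' theorem and the maximum principle, some $\widetilde F\in\mathbb B$ agrees with $F$ off a compact set. No component of $Y_i$ is compact, so $\widetilde F=f$ on all of $Y_i$.
\ep

\begin{prop}\label{hyp}
Let $D$ be a non-empty closed discrete subset of $M$. There is a connected smooth closed hypersurface $Y$ in $M$, containing $D$, such that every function in $H^\infty(Y)$ extends to a function in $H^\infty(M)$ of the same norm.
\end{prop}
\bp
Let $I$ be the Fr\'echet space of functions in $O(M)$ that vanish on $D$. Write $Z(G)$ for the zero set of $G$, and let $\mathcal R$ be the set of $G\in I$ with $dG\ne0$ on $Z(G)$.

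The set $\mathcal R$ is residual. Indeed, for a compact set $K$, the condition that $dG\ne0$ on $Z(G)\cap K$ is open. If $u_1,\dots,u_r\in I$ generate the ideal sheaf of $D$ near $K$, then $G+\sum t_ju_j$ satisfies this condition for almost every $t$: off $D$ by Sard's theorem, and on the finite set $D\cap K$ directly.

For $K\subset M$ compact and $\eta>0$, let $\mathcal B(K,\eta)$ be the set of $G\in\mathcal R$ for which there is a holomorphic $f$ on $Z(G)$, with $|f|\le1$, such that
\begin{equation}\label{far}
\mbox{for every } F\in\mathbb B,\quad |f-F|\ge\eta \ \mbox{ somewhere on } Z(G)\cap K .
\end{equation}
We claim that $\mathcal B(K,\eta)$ is nowhere dense. Suppose instead that its closure contains a non-empty open set $\mathcal U$. Pick $G_0\in\mathcal U\cap\mathcal R$, and let $Y_0=Z(G_0)$. There is a compact convex set $K'\subset\Omega$, with $K$ in its interior, such that $G_0\psi\in\mathcal U$ whenever $\psi\in O(M)$ is close enough to $1$ on $M\cap K'$.

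(a) Let $\Lambda$ be a countable dense set of non-zero linear functionals. List the pairs $(\lambda_i,\Delta_i)$, $i\ge1$, in which $\lambda_i\in\Lambda$ and $\Delta_i$ is a disk with rational center and radius that is disjoint from $\lambda_i(K')$. By Sard's theorem, we can choose successively points $c_i\in\Delta_i$ that are regular values of $\lambda_i$ on $M$ and on every intersection of some of $Y_0,\dots,Y_{i-1}$, and put $Y_i=M\cap\{\lambda_i=c_i\}$. Then any finite number of the $Y_i$ cross normally.

As $\lambda_i(K')$ is convex and omits $c_i$, a branch of $\log(\lambda_i-c_i)$ is a uniform limit of polynomials on $K'$. So for each $s$ there is a polynomial $p_s$ such that
$$ G_s\ :=\ G_0\,e^{-p_s}\prod_{i=1}^s(\lambda_i-c_i)\ \in\ \mathcal U. $$

(b) Fix $s$. Choose $G^\nu\in\mathcal B(K,\eta)$ tending to $G_s$, with functions $f^\nu$ as in (\ref{far}). Near a smooth point of $Z(G_s)=Y_0\cup\dots\cup Y_s$, the sets $Z(G^\nu)$ are graphs that converge to $Z(G_s)$. By Montel's theorem, a subsequence of $f^\nu$ converges locally uniformly, in these graph coordinates, to a holomorphic function on the smooth part of $Z(G_s)$. Being bounded by $1$, the limit extends to a holomorphic function $f_i$ on each $Y_i$, $0\le i\le s$. Only $Y_0$ meets $K'$, so $f_0$ satisfies (\ref{far}) with $G=G_0$.

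Let us show that $f_i=f_j$ on $Y_i\cap Y_j$. By continuity it is enough to check this at a point $x$ that lies on no third member of $Y_0,\dots,Y_s$. Take coordinates $(z_1,z_2,z')$ centered at $x$ in which $G_s=z_1z_2$, with $Y_i=\{z_2=0\}$ and $Y_j=\{z_1=0\}$. Choose regular values $a_\nu\to0$ of $z'$ on $Z(G^\nu)$; if $\dim M=2$ there is no $z'$. For small fixed $\varepsilon$ and large $\nu$,
$$ C_\nu=\{G^\nu=0,\ z'=a_\nu,\ |z_1|\le\varepsilon,\ |z_2|\le\varepsilon\} $$
is a smooth compact bordered curve. Its two boundary circles tend to the circles of radius $\varepsilon$ in the two axes. It carries the holomorphic form
$$ \omega_\nu\ =\ \frac{dz_1}{\partial G^\nu/\partial z_2}\ =\ -\frac{dz_2}{\partial G^\nu/\partial z_1}. $$
By Stokes' theorem, $\int_{\partial C_\nu}f^\nu\omega_\nu=0$. In the limit,
$$ 0=\int_{|z_1|=\varepsilon}f_i\,\frac{dz_1}{z_1}-\int_{|z_2|=\varepsilon}f_j\,\frac{dz_2}{z_2}, $$
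and Cauchy's formula gives $f_i(x)=f_j(x)$.

(c) Now let $s\to\infty$. By Montel's theorem and a diagonal argument, we get a function $f$ on $\bigcup_{i\ge0}Y_i$, bounded by $1$ and holomorphic on each $Y_i$, whose restriction to $Y_0$ still satisfies (\ref{far}). This contradicts Lemma~\ref{net}, applied with $K'$, and the claim is proved.

Let $K_j$ be a compact exhaustion of $M$. By Baire's theorem, some $G\in\mathcal R$ lies in none of the sets $\mathcal B(K_j,1/j)$. Let $Y=Z(G)$. If $f$ is in the unit ball of $H^\infty(Y)$, there are $F_j\in\mathbb B$ with $|f-F_j|<1/j$ on $Y\cap K_j$, and any normal limit of the $F_j$ extends $f$. Finally, the characteristic function of a component of $Y$ extends to an element of $\mathbb B$ that takes the value $1$, and so is constant. Hence $Y$ is connected.
\ep

Let $\delta(z)$ denote the distance from $z$ to $\partial\Omega$.

\begin{theorem}\label{curve}
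There is a connected smooth closed complex curve $S$ in $\Omega$ with the following properties.

(i) Every function in $H^\infty(S)$ extends to a function in $H^\infty(\Omega)$.

(ii) If $\phi:\Omega\to\C^n$ is holomorphic and $|\phi|=O(\delta^{-d})$, then $\phi$ has the same cluster values at $\partial\Omega$ as $\phi|_S$, and $\sup_\Omega|\phi|=\sup_S|\phi|$.
\end{theorem}
\bp
For each $j\ge0$, choose a finite $2^{-j(d+2)}$-net in the compact set $\{2^{-j-1}\le\delta\le2^{-j}\}$, and let $D$ be the union of the nets. Applying Proposition~\ref{hyp} $d-1$ times, starting with $M=\Omega$, gives a curve $S\supseteq D$ that satisfies (i).

For $\phi$ as in (ii), Cauchy's estimates give $|d\phi|=O(\delta^{-d-1})$. So each value of $\phi$ on the $j^{\rm th}$ set is within $O(2^{-j})$ of a value on the $j^{\rm th}$ net. This and the maximum principle give (ii).
\ep

\section{Rigidity}\label{rigid}

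Fix $d\ge2$ and numbers $2<r_0<r_1<\dots<r_d<3$. Identify $\C^d$ with the hyperplane $\{z_0+\dots+z_d=1\}$ in $\C^{d+1}$, and from now on let
$$ \Omega\ =\ \{z\ :\ z_0+\dots+z_d=1,\ \ |z_j|<r_j \mbox{ for } 0\le j\le d\}. $$
If $|\zeta|\le r_j$, then $|(1-\zeta)/d|<2$. So $z_j$ maps $\Omega$ onto the disk $r_j\D$, and the face of $\partial\Omega$ on which $|z_j|=r_j$ and $|z_l|<r_l$ for all $l\ne j$ is not empty.

\begin{definition}
A correspondence is a closed analytic subset $\Gamma$ of $\Omega\times\Omega$ whose projection to the first factor is proper and open. We write $\Gamma(z)=\{w:(z,w)\in\Gamma\}$.
\end{definition}

The fibers $\Gamma(z)$ are compact analytic sets, hence finite. Given properness, openness is equivalent to $\Gamma$ having pure dimension $d$. Off a proper analytic subset of $\Omega$, a correspondence is locally a disjoint union of a fixed number of holomorphic graphs $w=w(z)$, its {\em branches}. Unions of two correspondences are correspondences. So are compositions, by Remmert's proper mapping theorem.

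The next lemma adapts to correspondences an argument that Remmert and Stein \cite{RS} gave for proper maps between polyhedra.

\begin{lemma}\label{diag}
If $\Gamma$ is an irreducible correspondence whose second projection is also proper, then $\Gamma$ is the diagonal.
\end{lemma}
\bp
The branches of $\Gamma$ are analytic continuations of one another. They have finite fibers, so they are open maps. For $0\le i\le d$, let $Q_i(z,\lambda)$ be the monic polynomial in $\lambda$ whose roots are the distinct germs $w_i(z)$. Its coefficients are bounded, and so extend holomorphically to $\Omega$. For every $z$, its roots are the $i^{\rm th}$ coordinates of the points of $\Gamma(z)$.

Fix $j$, and a vector $v$ with $\sum v_l=0$ and $v_j=0$. Let
$$ R_i(z)\ =\ \prod_{\lambda}\ (\partial_vQ_i)(z,\lambda), $$
where the product is over the roots of $Q_i(z,\cdot)$, with multiplicity. This is a polynomial in the coefficients of $Q_i$ and $\partial_vQ_i$. We claim that $R=R_0\cdots R_d$ tends to $0$ at every point of the $j^{\rm th}$ face.

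Let $z^\nu$ tend to such a point. There is an $\varepsilon>0$ such that $z^\nu+tv\in\Omega$ for $|t|<\varepsilon$ and large $\nu$. Passing to a subsequence, we may assume that each $Q_i(z^\nu+tv,\lambda)$ converges locally uniformly to some $Q_i^\infty(t,\lambda)$, and that points $w^\nu\in\Gamma(z^\nu)$ converge to some $w^\infty$. The second projection is proper, so $|w_i^\infty|=r_i$ for some $i$. The functions $t\mapsto Q_i(z^\nu+tv,w_i^\infty)$ have no zeroes, but their limit vanishes at $t=0$. By Hurwitz's theorem, it vanishes identically. Thus $w_i^\infty$ is a common root of $Q_i^\infty(0,\cdot)$ and $\partial_tQ_i^\infty(0,\cdot)$. So $R_i(z^\nu)\to0$, while the other factors of $R$ stay bounded. This proves the claim.

By the reflection principle, applied on complex lines through the face on which $z_j$ is not constant, $R\equiv0$. So for some $i$ and some branch, $(\partial_vQ_i)(z,w_i(z))\equiv0$. Differentiating $Q_i(z,w_i(z))=0$ gives
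$$ (\partial_\lambda Q_i)(z,w_i(z))\ \partial_vw_i(z)\ \equiv\ 0. $$
The roots are generically simple, so $\partial_vw_i\equiv0$ on this branch, and hence on all branches.

A complex vector space is not a finite union of proper subspaces. Therefore one index $i=\pi(j)$ serves for all $v$ with $v_j=0$. Locally, then, $w_{\pi(j)}=\phi_j(z_j)$, where $\phi_j$ is not constant because $w$ is open. As $d\ge2$, any two of the $z_j$ are independent variables, so $\pi$ is a permutation. Hence
$$ \sum_j\phi_j(z_j)=1\qquad\mbox{when}\qquad \sum_jz_j=1. $$
Differentiating gives $\phi_j'(z_j)=\phi_l'(z_l)$ for all $j,l$. So $\phi_j(\zeta)=c\zeta+b_j$, with $c+\sum b_j=1$.

Thus $\Gamma$ is the graph of an affine map. This map is open and proper on $\Omega$, so it takes $\Omega$ onto $\Omega$, and $\phi_j$ takes $r_j\D$ onto $r_{\pi(j)}\D$. It follows that every $b_j=0$, then that $c=1$, and finally that $r_{\pi(j)}=r_j$. The radii are distinct, so the map is the identity.
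\ep

\begin{prop}\label{rig}
Let $S\subset\Omega$ be a curve as in Theorem~\ref{curve}. Let $h:S\to\C^n$ be a bounded holomorphic map with $b(h)\cap h(S)=\emptyset$, and suppose that $n\le d$. Then $n=d$, and $h$ is injective and non-singular on all of $S$.
\end{prop}
\bp
Extend $h$ to a bounded map $H$ on $\Omega$. By Theorem~\ref{curve}(ii), the cluster set of $H$ at $\partial\Omega$ is $b(h)$. Let $W$ be the component of $\C^n\setminus b(h)$ that contains $h(S)$, and let $\Omega'=H^{-1}(W)\supset S$. Then $H:\Omega'\to W$ is proper, so its fibers are finite. Hence $n=d$, and $H:\Omega'\to W$ is a branched covering with some finite number $\kappa$ of sheets. It suffices to prove that $\kappa=1$, since then $H$ is biholomorphic on $\Omega'$.

The Jacobian determinant $J$ of $H$ is not identically zero, and is $O(\delta^{-d})$. By Theorem~\ref{curve}(ii), it is non-zero at some point of $S$. So it is enough to show that
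\begin{equation}\label{one}
H^{-1}(H(s))=\{s\}\qquad\mbox{for all } s\in S.
\end{equation}

(a) We first extend the fibers over $S$ to a correspondence. The power sums $\sum w^\alpha$, $1\le|\alpha|\le\kappa$, identify the space of unordered $\kappa$-tuples of points $w\in\C^d$ with a closed algebraic set in some $\C^l$. Every symmetric polynomial function of the tuple is a polynomial in these sums. For $s\in S$, let $T(s)$ be the tuple $H^{-1}(H(s))$, counted with multiplicity. Then $T:S\to\C^l$ is bounded and holomorphic, so it has a bounded holomorphic extension to $\Omega$, which we also call $T$. By Theorem~\ref{curve}(ii), polynomial identities that hold on $S$ hold on $\Omega$. So $T(z)$ is an unordered $\kappa$-tuple for every $z\in\Omega$, depending continuously on $z$.

For a polynomial $\phi$, the function
$$ \tau_\phi(z)\ =\ \sum_{w\in T(z)}\phi(w) $$
is in $H^\infty(\Omega)$. It is bounded by $\kappa\sup_\Omega|\phi|$ on $S$, and therefore on $\Omega$. Taking $\phi=w_j^m$ and letting $m\to\infty$, we get $\max_{w\in T(z)}|w_j|\le r_j$. This maximum is plurisubharmonic in $z$, and less than $r_j$ on $S$, so it is less than $r_j$ everywhere. Thus the points of $T(z)$ lie in $\Omega$.

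Polynomials are dense in $O(\Omega)$, so $\tau_\phi$ is now defined, holomorphic and bounded for every $\phi\in H^\infty(\Omega)$. For $\phi=H_i^m$ we have $\tau_\phi=\kappa H_i^m$ on $S$, and hence on $\Omega$. By Newton's identities, $H(w)=H(z)$ for all $w\in T(z)$. So
$$\Gamma_0=\{(z,w):w\in T(z)\}$$
is contained in the equivalence relation $\mathcal E=\{(z,w):H(z)=H(w)\}$. It is a correspondence: it is defined by the equations $\prod_{w'\in T(z)}\lambda(w-w')=0$ for all linear $\lambda$, and its first projection is proper and open because $T$ is continuous.

(b) A correspondence contained in $\mathcal E$ has at most $\kappa$ branches, as one sees over $\Omega'$. Let $\Gamma$ be one with the most branches. Then $\Gamma$ contains all the others, for otherwise a union would have more. In particular it contains $\Gamma_0$, the diagonal, and $\Gamma\circ\Gamma$.

Let $\Omega_1$ be the dense open set of $z$ for which $J(z)\ne0$ and $\Gamma(z)$ has the maximal number of points. The branches over $\Omega_1$ satisfy $H(w(z))=H(z)$, so they are locally biholomorphic. Hence the pairs $(z,w)\in\Gamma$ with both $z$ and $w$ in $\Omega_1$ are dense in $\Gamma$. For such a pair, $\Gamma(w)\subseteq\Gamma(z)$, and the two sets have the same number of points. Therefore
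$$ z\in\Gamma(z)=\Gamma(w). $$
So $\Gamma$ is symmetric, and its second projection is proper. By Lemma~\ref{diag}, each irreducible component of $\Gamma$ is the diagonal. Then $\Gamma_0$ is the diagonal, which gives (\ref{one}).
\ep

\begin{theorem}\label{sharp}
For every $d\ge2$ there is a good connected Riemann surface $S$ with $\emb(S)=d$ such that every cofinite algebra $A\ne O(S)$ satisfies
$$ \emb(A)\ =\ \max(e(A),\,d+1). $$
\end{theorem}
\bp
Take $S$ as in Proposition~\ref{rig}. The inclusion of $S$ in $\Omega$ is a non-singular holomap that holizes $O(S)$. Functions in $O(S)$ extend to the convex domain $\Omega$ by Cartan's theorem, so polynomials are dense in $O(S)$, and $S$ is good.

By Proposition~\ref{rig}, there is no holomap from $S$ into $\C^n$ with $n<d$, and every holomap into $\C^d$ holizes $O(S)$. So $\emb(S)=d$, and $\emb(A)\ge d+1$ if $A\ne O(S)$. Now apply Theorem~\ref{upper}(i).
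\ep

\section{Conclusion}\label{conc}

On any surface, the algebra that identifies $e\ge2$ points has local embedding dimension $e$. So Theorems~\ref{upper} and \ref{sharp} give the following answer to \cite[Question~11.1]{AM}.

\begin{cor}
Let $d\ge1$ and $e\ge2$, with $(d,e)\ne(1,2)$. The equality
$$\emb(A)=\max(e,d)$$
holds for all surfaces $S$ with $\emb(S)=d$ and all cofinite algebras $A$ on them with $e(A)=e$ if and only if $e>d$.
\end{cor}

The surfaces in Theorem~\ref{sharp} are not finite, since by Proposition~\ref{rig} they have no proper map to the disk. On a finite surface, Theorem~\ref{inner} shows that the equality holds whenever $e(A)\ge3$. When $e(A)\le2$ it gives $\emb(A)\le3$, and we have not decided whether two dimensions always suffice. That question contains the classical problem of embedding finite Riemann surfaces in $\C^2$; see \cite{FW}.

The excluded pair $(1,2)$ reduces to the disk. Indeed, the conditions that define a cofinite algebra on a bounded plane domain also define one on a disk containing its closure, and a holization of the latter restricts to a holization of the former. For cusp algebras of multiplicity two, Agler and McCarthy showed that two functions are enough \cite{AM2}. The general case, \cite[Question~8.9]{AM}, remains open. Here is a simple instance that we cannot answer.

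\begin{question}
Can the algebra $\{g\in O(\D): g'(r)=g'(-r)=0\}$ be holized in $\C^2$ for arbitrarily small $r>0$?
\end{question}

\end{document}
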